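\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The numerical index of the higher duals of a Banach space}
\author{Claude}
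\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical indices of the successive duals of a Banach space form
a non-increasing sequence, and it is known that the first step may be
strict. We show that every other step may be strict as well. Given
$m\geq0$ and $0<\nu\leq1$, we construct a real Banach space whose
$m$-th dual has numerical index $1$ and whose $(m+1)$-th dual has
numerical index $\nu$. The same holds for complex spaces when
$1/e<\nu\leq1$. We also obtain a real bidual space with numerical
index $1$ whose dual has numerical index $0$, and a real Banach space
for which the whole sequence is strictly decreasing.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are taken over $\K=\R$ or $\K=\mathbb{C}$, unless the
field is specified. For a Banach space $X$, the symbol $L(X)$ denotes
the algebra of bounded linear operators on $X$, and $X^{(m)}$ is the
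$m$-th dual of $X$, with $X^{(0)}=X$.

The \emph{numerical radius} of $T\in L(X)$ is
$$
v(T)=\sup\bigl\{|x^*(Tx)|\,:\,\|x\|=\|x^*\|=x^*(x)=1\bigr\},
$$
and the \emph{numerical index} of $X$ is
$$
n(X)=\inf\{v(T)\,:\,T\in L(X),\ \|T\|=1\}.
$$
Put $\kappa=0$ in the real case and $\kappa=1/e$ in the complex case.
Duncan, McGregor, Pryce and White \cite{DMPW} showed that the possible
values of $n(X)$ fill the interval $[\kappa,1]$, and that each of them
is attained by a two-dimensional space. The spaces $C(K)$ and
$L_1(\mu)$ have numerical index $1$, while real Hilbert spaces of
dimension at least two have numerical index $0$. Background can be
found in \cite{BD} and in the survey \cite{KMP}.

An operator and its adjoint have the same numerical radius, so
\begin{equation}\label{eq:chain}
n(X)\geq n(X^*)\geq n(X^{**})\geq n(X^{(3)})\geq\cdots.
\end{equation}
Whether the first inequality is an equality was unknown for more than
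thirty years, until Boyko, Kadets, Mart\'{\i}n and Werner \cite{BKMW}
found a space with $n(X)=1$ and $n(X^*)=\kappa$. Mart\'{\i}n
\cite{Mar09} then proved that every separable space containing $c_0$
can be renormed in this way, and that $n(X)=n(X^*)$ when $X$ is
$L$-embedded. The behaviour under duality of lushness, a sufficient
condition for numerical index $1$, is studied in \cite{KMMS}. These
works, and the duality problems collected in \cite{KMP}, lead to the
following question. \emph{Can a dual space have a larger numerical
index than its own dual? More generally, must the sequence
\eqref{eq:chain} become constant?} To the best of our knowledge, no
strict inequality in \eqref{eq:chain} beyond the first one was known.

Our main aim is to show that each inequality in \eqref{eq:chain} can
be strict, and by almost the largest possible amount. For every
$m\geq0$ and every $\nu\in(\kappa,1]$ we construct a Banach space $X$
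with
$$
n(X)=\dots=n(X^{(m)})=1\qquad\text{and}\qquad n(X^{(m+1)})=\nu
$$
(Theorem~\ref{thm:main}). For $m\leq2$ the value $\nu=\kappa$ is also
attained (Example~\ref{ex:extreme}). It follows that every finite
strictly decreasing sequence in $(\kappa,1]$ is an initial segment of
\eqref{eq:chain} for some space (Corollary~\ref{cor:finite}). Finally,
there is a real Banach space for which all the inequalities in
\eqref{eq:chain} are strict (Theorem~\ref{thm:infinite}).

The idea behind the construction is taken from the work of Koszmider,
Mart\'{\i}n and Mer\'{\i} \cite{KMM}, which in turn builds on
\cite{Mar08}. Given a compact space $K$, a closed nowhere dense set
$L\subset K$ and a closed subspace $E$ of $C(L)$, they consider
$$
C_E(K\|L)=\{f\in C(K)\,:\,f|_L\in E\}.
$$
The evaluations at the points of $K\setminus L$ span $L$-summands of
the dual and form a norming set. They therefore govern the operators
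on $C_E(K\|L)$, and $E$ goes unnoticed. In the dual, however, $E^*$
appears as an $L$-summand. In \cite{KMM} this is used to get a space
with only trivial isometries whose dual has many isometries.
Section~\ref{sec:local} contains a version of this principle for the
numerical index, in which the summands are only approximate. The
preliminaries it needs are in section~\ref{sec:prelim}.

In $C_E(K\|L)$ the set $L$ is present from the start, so its effect is
felt in the first dual. We need it to appear only after a prescribed
number of biduals have been taken. In section~\ref{sec:sets} we define
two convex sets of continuous functions, whose closures in the even
duals of $C(K)$ determine sets $L_0,L_1,L_2,\dots$ of points. These
sets are empty up to a prescribed stage $r$, and $L_r$ is nonempty and
nowhere dense. The delay comes from the fact, familiar from James'
space \cite{James}, that the monotone sequences gain exactly one new
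direction in each bidual. In section~\ref{sec:spaces} we build a space
whose $2r$-th dual carries a given two-dimensional space at each point
of $L_r$. There the convex sets are imposed through averages over
$[0,1]$, which keeps them from lowering the numerical index. Subspaces
defined by nonatomic conditions were used for a similar purpose in
\cite{BKMW,KMMS}. The results announced above are deduced in
section~\ref{sec:examples}.

We close with some notation. The closed unit ball of $X$ is $B_X$, and
the bidual of a closed subspace $Y$ of $X$ is identified with
$Y^{\perp\perp}\subseteq X^{**}$. We write $\N=\{1,2,\dots\}$, and
$\Nb=\N\cup\{\infty\}$ is its one-point compactification. The space
$\K^d$, and every finite product of Banach spaces, carries the maximum
norm.

\section{Notation and preliminary results}\label{sec:prelim}

We will use the classical formula
\begin{equation}\label{eq:derivative}
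v(T)=\max_{|\lambda|=1}\ \lim_{\alpha\to0^+}
\frac{\|\Id+\alpha\lambda T\|-1}{\alpha}
\qquad\bigl(T\in L(X)\bigr),
\end{equation}
see \cite{BD}. It implies that $v(T^*)=v(T)$ and that
$\|\exp(\alpha T)\|\leq e^{\alpha v(T)}$ for $\alpha>0$. We also need
a theorem of Mart\'{\i}n and Pay\'{a} \cite{MP}: if $X$ is the $c_0$-,
$\ell_1$- or $\ell_\infty$-sum of a family $(X_i)$ of nonzero Banach
spaces, then
\begin{equation}\label{eq:sums}
n(X)=\inf_i n(X_i).
\end{equation}

\begin{lemma}\label{lem:states}
Let $T\in L(X)$ with $\|T\|\leq1$, and let $0\leq\delta\leq1$. If
$z\in X$ and $\psi\in B_{X^*}$ satisfy $\|z\|\leq1+\delta$ and
$\psi(z)=1$, then $|\psi(Tz)|\leq v(T)+6\sqrt\delta$.
\end{lemma}

\begin{proof}
We may suppose that $\delta>0$ and, multiplying $T$ by a scalar of
modulus one, that $\psi(Tz)\geq0$. For $0<\alpha\leq1$ we have
$$
\|\Id+\alpha T\|\leq e^{\alpha v(T)}+\alpha^2\leq1+\alpha v(T)+2\alpha^2 .
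$$
Hence
$$
1+\alpha\psi(Tz)\leq(1+\delta)\|\Id+\alpha T\|
\leq1+\alpha v(T)+2\alpha^2+4\delta,
$$
and we take $\alpha=\sqrt\delta$.
\end{proof}

The continuity of the numerical index under renorming is due to Finet,
Mart\'{\i}n and Pay\'{a} \cite{FMP}. The lemma gives it in the following
form.

\begin{corollary}\label{cor:continuity}
If $J:X\longrightarrow Y$ is an isomorphism with
$\|J\|\,\|J^{-1}\|\leq1+\delta\leq2$, then
$|n(X)-n(Y)|\leq13\sqrt\delta$.
\end{corollary}

\begin{proof}
Normalize so that $\|J^{-1}\|=1$, and take $T\in L(X)$ of norm one. If
$\|y\|=\|y^*\|=y^*(y)=1$, Lemma~\ref{lem:states} applies to
$z=(1+\delta)J^{-1}y$ and $\psi=J^*y^*/(1+\delta)$. Thus
$v(JTJ^{-1})\leq v(T)+6\sqrt\delta$. Since
$\|JTJ^{-1}\|\geq1/(1+\delta)$, we get
$$
n(Y)\leq(1+\delta)\bigl(n(X)+6\sqrt\delta\bigr)\leq n(X)+13\sqrt\delta .
$$
The roles of $X$ and $Y$ are symmetric.
\end{proof}

Next we fix notation for the even duals. For a Banach space $W$, put
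$W^{[j]}=W^{(2j)}$, and regard $W^{[j]}$ as a subspace of its bidual
$W^{[j+1]}$ through the canonical embedding. The iterated second
adjoints of an operator extend one another, and we denote them all by
the same letter as the operator. For a bounded convex set
$C\subset W$, define
$$
C^{[0]}=C,\qquad
C^{[j+1]}=\text{the weak$^*$ closure of $C^{[j]}$ in $W^{[j+1]}$}.
$$
Let $j\geq1$. Then $C^{[j]}$ is convex and weak$^*$ compact, and it
does not change if $C$ is replaced by its norm closure. By compactness
and induction,
\begin{equation}\label{eq:rules}
\begin{gathered}
(TC)^{[j]}=T\bigl(C^{[j]}\bigr),\qquad
(C_1\times C_2)^{[j]}=C_1^{[j]}\times C_2^{[j]},\\
(C_1+C_2)^{[j]}=C_1^{[j]}+C_2^{[j]}
\end{gathered}
\end{equation}
for every bounded linear operator $T$. If $X$ is a closed subspace of
$W$, then $X^{[j]}$ is a subspace of $W^{[j]}$, and
$(B_X)^{[j]}=B_{X^{[j]}}$ by Goldstine's theorem.

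We recall some standard facts about $A=C(K)$, see \cite{DDLS}. Each
$A^{[j]}$ is an algebra $C(K_j)$ with $K_j$ compact, and the canonical
embeddings are unital $*$-homomorphisms. For $j\geq1$, the product of
$A^{[j]}$ is separately weak$^*$ continuous, the positive cone is
weak$^*$ closed, and a bounded monotone sequence converges weak$^*$ to
its supremum or infimum. Second adjoints of positive operators are
positive, and those of unital $*$-homomorphisms are unital
$*$-homomorphisms. A point $s\in K_j$ extends to a weak$^*$ continuous
character of $A^{[j+1]}$, so it may be regarded as a point of
$K_{j+1}$. We write $\one_s\in A^{[j+1]}$ for the functional
$\mu\longmapsto\mu(\{s\})$ on the measures on $K_j$. It is an
idempotent, and $x\one_s=x(s)\one_s$ for $x\in A^{[j+1]}$.

The last result of the section allows us to carry nonlinear relations
to the higher duals. It is a commutative form of the argument in
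Kaplansky's density theorem.

\begin{lemma}\label{lem:transfer}
Let $A=C(K)$, let $C\subset A^a$ and $C'\subset A$ be bounded convex
sets, and let $\Phi:\K^a\longrightarrow\K$ be continuous. If
$\Phi\circ x\in C'$ for every $x\in C$, then
$\Phi\circ x\in(C')^{[j]}$ for every $x\in C^{[j]}$ and every $j$.
\end{lemma}

\begin{proof}
By induction, it is enough to treat $j=1$. Give $A^{**}$ the locally
convex topology defined by the seminorms
$x\longmapsto\langle|x|,\mu\rangle$, where $\mu$ runs over the positive
measures on $K$. A functional dominated by such a seminorm is a measure
$w\mu$ with $w\in L_\infty(\mu)$, and every measure is of this form. So
the dual of $A^{**}$ for this topology is $A^*$. Consequently, each
$x\in C^{[1]}$ is the limit of a net $(x_\iota)$ in $C$ for the product
topology on $(A^{**})^a$.

On a bounded subset of $\K^a$, for every $\eps>0$ there is $c$ such
that $|\Phi(z)-\Phi(z')|\leq\eps+c\sum_i|z_i-z_i'|$. It follows that
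$\Phi\circ x_\iota\longrightarrow\Phi\circ x$ in the same topology, and
hence in the weak$^*$ topology.
\end{proof}

\section{Finite sets carrying a prescribed space}\label{sec:local}

In this section $\Omega$ is a compact space and $Y$ is a closed
subspace of $C(\Omega)$. Let $P\subset\Omega$ be finite. For
$z\in C(\Omega)^{**}$ we write
$z|_P=\bigl(z(\delta_w)\bigr)_{w\in P}\in\ell_\infty(P)$, and for
$\xi\in\ell_\infty(P)$ we write
$\widetilde\xi=\sum_{w\in P}\xi(w)\one_w$. Then
\begin{equation}\label{eq:split}
\|z+\widetilde\xi\,\|=\max\{\|z\|,\|\xi\|\}
\qquad\text{whenever } z|_P=0.
\end{equation}

\begin{definition}
Let $E$ be a nonzero subspace of $\ell_\infty(P)$ and let $\eta\geq0$.
We say that $P$ \emph{carries $E$ with error $\eta$} if $y|_P\in E$
for every $y\in Y$, and there is a linear map
$R:E\longrightarrow Y^{**}$ such that
$$
(R\xi)|_P=\xi\qquad\text{and}\qquad
\|R\xi-\widetilde\xi\,\|\leq\eta\|\xi\|\qquad(\xi\in E).
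$$
A point $w\in\Omega$ is \emph{free} if $\one_w\in Y^{**}$. In that
case $\{w\}$ carries $\K$ with error $0$.
\end{definition}

If $P$ carries $E$, then $z|_P\in E$ for all $z\in Y^{**}$, by
weak$^*$ density. In $C_E(K\|L)$ every point of $K\setminus L$ is
free, and a finite $L$ carries $E$ with error $0$.

The first lemma says that the dual of $Y$ always notices $E$.

\begin{lemma}\label{lem:upper}
If $P$ carries $E$ with error $\eta\leq1$, then
$n(Y^*)\leq n(E)+3\eta$.
\end{lemma}

\begin{proof}
Take $S\in L(E)$ with $\|S\|=1$ and $v(S)=n(E)$, and define
$T\in L(Y^{**})$ by $Tz=RS(z|_P)$. This operator has finite rank and
is weak$^*$ continuous, so it is the adjoint of an operator on $Y^*$
with the same norm and numerical radius. Since
$(TR\xi)|_P=S\xi$ and $\|R\|\leq1+\eta$, we have
$\|T\|\geq1/(1+\eta)$. By \eqref{eq:split},
$$
\|\Id+\lambda T\|\leq\max\{1,\|\Id+\lambda S\|\}+|\lambda|\eta
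\qquad(\lambda\in\K),
$$
so $v(T)\leq v(S)+\eta$ by \eqref{eq:derivative}. Therefore
$n(Y^*)\leq(1+\eta)(n(E)+\eta)\leq n(E)+3\eta$.
\end{proof}

The second lemma bounds the numerical radius of an operator on $Y$ in
terms of any set $P$ on which the operator is large. For free points
it is the usual argument behind
$n\bigl(C_E(K\|L)\bigr)=1$, see \cite{BKMW,Mar08}.

\begin{lemma}\label{lem:lower}
Suppose that $P$ carries $E$ with error $\eta\leq1/2$. If
$T\in L(Y)$ has norm one and $y\in B_Y$, then
$$
v(T)\geq n(E)\,\|(Ty)|_P\|-9\sqrt\eta .
$$
In particular, $v(T)\geq|(Ty)(w)|$ for every free point $w$.
\end{lemma}

\begin{proof}
We extend $T$ to $Y^{**}$ by taking its second adjoint. Put
$y_0=y-R(y|_P)$. Then $y_0|_P=0$, and \eqref{eq:split} gives
$$
\|\lambda y_0+R\xi\|\leq1+2\eta\qquad(|\lambda|\leq1,\ \xi\in B_E).
$$
The convex function $\xi\longmapsto\|T(y_0+R\xi)|_P\|$ attains its
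maximum over $B_E$ at a unit vector $\xi_0$, and this maximum is at
least $\|(Ty)|_P\|$. Choose $\xi_0^*\in B_{E^*}$ with
$\xi_0^*(\xi_0)=1$, and define
$$
J\xi=\xi_0^*(\xi)y_0+R\xi,\qquad S\xi=(TJ\xi)|_P\qquad(\xi\in E).
$$
Then $\|J\|\leq1+2\eta$, $(J\xi)|_P=\xi$, and $S\in L(E)$ satisfies
$\|S\|\geq\|(Ty)|_P\|$.

If $\|\xi\|=\|\xi^*\|=\xi^*(\xi)=1$, we apply Lemma~\ref{lem:states}
in $Y^{**}$ to the vector $J\xi$ and the functional
$z\longmapsto\xi^*(z|_P)$. It gives
$|\xi^*(S\xi)|\leq v(T)+6\sqrt{2\eta}$. Thus
$n(E)\|S\|\leq v(S)\leq v(T)+9\sqrt\eta$.
\end{proof}

\section{Two convex sets and their closures in the higher duals}
\label{sec:sets}

An integer $r\geq1$ is fixed in this section and the next.

For $a\in\N$, let $\tau_a\in C(\Nb)$ be the characteristic function of
$\{k\in\Nb:k\geq a\}$, and put
$$
\Lambda_0=\{0\}\cup\{\tau_a:a\in\N\},\qquad \HH=\conv\Lambda_0 .
$$
So $\HH$ consists of the non-decreasing, eventually constant functions
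from $\Nb$ to $[0,1]$. For $i\geq1$, let $\omega_i$ be the weak$^*$
limit of the decreasing sequence $(\tau_a)$ in $C(\Nb)^{[i]}$. It is
an idempotent, and it depends on the dual in which the limit is taken.
We write $\Lambda_j=\Lambda_0\cup\{\omega_1,\dots,\omega_j\}$.

\begin{lemma}\label{lem:monotone}
For every $j\geq0$ we have $\Lambda_j\subset\HH^{[j]}$, and every
$H\in\HH^{[j]}$ has the form $H=\sum_{h\in\Lambda_j}c_hh$ with
$c_h\geq0$ and $\sum c_h=1$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. If it holds for $j-1$, then $\HH^{[j]}$ is
the weak$^*$ closed convex hull of $\Lambda_{j-1}$. The weak$^*$
closure of $\Lambda_{j-1}$ in $C(\Nb)^{[j]}$ is $\Lambda_j$, a
countable compact set. So every point of $\HH^{[j]}$ is the barycenter
of a probability measure on $\Lambda_j$, which is purely atomic.
\end{proof}

We will work on the compact metric space $K=S\times[0,1]$, where
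$$
S=\{k=(k_0,\dots,k_r)\in\Nb^{\,r+1}\,:\,k_0\leq k_1\leq\dots\leq k_r\}.
$$
Let $A=C(K)$ and $A^{[j]}=C(K_j)$. For $0\leq l\leq r$, define a
unital $*$-homomorphism $\sigma_l:C(\Nb)\longrightarrow A$ by
$(\sigma_lH)(k,t)=H(k_l)$. For $1\leq l\leq r$, put
$\Delta_l=\sigma_l-\sigma_{l-1}$. The inequalities
\begin{equation}\label{eq:increments}
\Delta_lH\geq0,\qquad\sum_{l=1}^r\Delta_lH\leq1
\end{equation}
hold for $H\in\HH$, and hence for $H\in\HH^{[j]}$. If $h\in\Lambda_j$,
then $\Delta_lh$ takes only the values $0$ and $1$. We set
$$
\beta(H)=\min_{1\leq l\leq r}\Delta_lH\in A^{[j]}
\qquad\bigl(H\in\HH^{[j]}\bigr).
$$
Finally, let $p_a=1-\sigma_0\tau_{a+1}$ be the characteristic function
of the clopen set $\{k_0\leq a\}$, and let $A_0=\bigcup_ap_aA$.

Our first convex set is
$$
D=\{x\in A\,:\,|x|\leq\beta(H)\text{ for some }H\in\HH\}.
$$
It is balanced, it is convex because $\beta$ is concave, and it lies in
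$A_0\cap B_A$ because each $H\in\HH$ is eventually constant. For the
second one, consider on $A_0$ the norm
$$
q(u)=\sup\Bigl\{k_0\int_0^1|u(k,t)|\,dt\,:\,k\in S,\ k_0<\infty\Bigr\},
$$
and put
$$
U_\eps=\{u\in A_0\,:\,\|u\|\leq1,\ q(u)\leq\eps\},\qquad U=U_1,\qquad
U_+=\{u\in U:u\geq0\}.
$$

\begin{lemma}\label{lem:closures}
The following hold for every $j\geq0$.
\begin{enumerate}
\item[(a)] If $x\in D^{[j]}$, then $|x|\leq\beta(H)$ for some
$H\in\HH^{[j]}$.
\item[(b)] If $H\in\HH^{[j]}$ and $b\in B_{A^{[j]}}$, then
$b\,\beta(H)\in D^{[j]}$.
\item[(c)] If $u\in U^{[j]}$, then $|u|\in U_+^{[j]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The bounded convex set
$C_0=\{(x,H)\in A\times\HH:|x|\leq\beta(H)\}$ projects onto $D$. By
\eqref{eq:rules}, there is $H\in\HH^{[j]}$ with $(x,H)\in C_0^{[j]}$.
Apply Lemma~\ref{lem:transfer} to the image of $C_0$ under
$(x,H)\longmapsto(x,\Delta_1H,\dots,\Delta_rH)$, with $C'=\{0\}$ and
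$$
\Phi(z_0,\dots,z_r)=\bigl(|z_0|-\min_{l\geq1}\re z_l\bigr)^+ .
$$

(b). Apply the same lemma to
$B_A\times\{(\Delta_1H,\dots,\Delta_rH):H\in\HH\}$, with $C'=D$ and
$\Phi(z_0,\dots,z_r)=z_0\min_{l\geq1}\re z_l$.

(c). Apply it to $U$, with $C'=U_+$ and $\Phi(z)=|z|$.
\end{proof}

The next two sets will take the place of $K\setminus L$ and $L$.

\begin{definition}
For $j\geq0$ we write
\begin{align*}
G_j&=\{s\in K_j\,:\,u(s)\neq0\text{ for some }u\in U^{[j]}\},\\
L_j&=\{s\in K_j\setminus G_j\,:\,x(s)\neq0\text{ for some }x\in D^{[j]}\}.
\end{align*}
\end{definition}

Since $p_a/a\in U$, the open set $G_j$ contains every point of $K_j$ at
which some $p_a$ takes the value $1$.

\begin{prop}\label{prop:G}
For every $s\in G_j$ there is $c>0$ such that
$c\one_s\in U_\eps^{[j+1]}$ for all $\eps>0$.
\end{prop}

\begin{proof}
For $u\in U_+$, define $Vu\in A_0$ by
$$
(Vu)(k,t)=k_0\int_0^tu(k,t')\,dt'\quad\text{if }k_0<\infty,
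\qquad (Vu)(k,t)=0\quad\text{if }k_0=\infty .
$$
Then $0\leq Vu\leq1$, and $C=\{(u,Vu):u\in U_+\}$ is a bounded convex
subset of $A^2$. Let $\varphi:\R\longrightarrow[0,1]$ be continuous
with $\int_\R\varphi\leq\eps$. When $k_0<\infty$, a change of variable
gives
$$
k_0\int_0^1u(k,t)\,\varphi\bigl((Vu)(k,t)\bigr)\,dt
=\int_0^{(Vu)(k,1)}\varphi\leq\eps .
$$
So $b\,u\,\varphi(w)\in U_\eps$ for $(u,w)\in C$ and $b\in B_A$. By
Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:volterra}
b\,u\,\varphi(w)\in U_\eps^{[j+1]}
\qquad\bigl((u,w)\in C^{[j+1]},\ b\in B_{A^{[j+1]}}\bigr).
\end{equation}

By Lemma~\ref{lem:closures}(c), there is $u\in U_+^{[j]}$ with
$c=u(s)>0$. By \eqref{eq:rules}, there is a real-valued $w$ with
$(u,w)\in C^{[j]}\subset C^{[j+1]}$. Given $\eps>0$, choose $\varphi$
as above with $\varphi(w(s))=1$, and take $b=\one_s$ in
\eqref{eq:volterra}.
\end{proof}

We now come to the main result of the section.

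\begin{prop}\label{prop:L}
The sets $L_j$ have the following properties.
\begin{enumerate}
\item[(a)] If $s\in L_j$, then $\frac1r\one_s\in D^{[j+1]}$.
\item[(b)] $L_j$ is empty for $j<r$.
\item[(c)] $L_r$ is contained in the closure of $G_r$. In particular,
it is nowhere dense.
\item[(d)] $L_r$ is not empty.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $s\in K_j$ and that $x(s)\neq0$ for some $x\in D^{[j]}$.
By Lemma~\ref{lem:closures}(a), there is $H\in\HH^{[j]}$ with
$(\Delta_lH)(s)>0$ for all $l$. Lemma~\ref{lem:monotone} then gives
$h_1,\dots,h_r\in\Lambda_j$ such that
\begin{equation}\label{eq:jumps}
(\Delta_lh_l)(s)=1\qquad(1\leq l\leq r).
\end{equation}
These elements are pairwise distinct by \eqref{eq:increments}.

(a). The average $H'=\frac1r\sum_lh_l$ belongs to
$\HH^{[j]}\subset\HH^{[j+1]}$, and $\beta(H')(s)\geq1/r$. Use
Lemma~\ref{lem:closures}(b) at level $j+1$, with
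$b=\bigl(r\beta(H')(s)\bigr)^{-1}\one_s$.

The other three parts rest on two claims.

\medskip
\noindent\emph{Claim~$1$}. If $j<r$, $x\in D^{[j]}$ and $p_a(s)=0$ for
all $a$, then $x(s)=0$.

\noindent\emph{Proof of claim~$1$}. We have $(\sigma_0\tau_a)(s)=1$
for all $a$, so $(\Delta_l\tau_a)(s)=0$ for all $a$ and $l$. If
$x(s)\neq0$, the $r$ distinct elements in \eqref{eq:jumps} would all
belong to $\{\omega_1,\dots,\omega_j\}$, which is impossible.

\medskip
(b). All the $p_a$ vanish on $K_j\setminus G_j$, so claim~$1$ applies.

(c). By claim~$1$ and Dini's theorem, $\|x-p_ax\|\longrightarrow0$ for
every $x\in D^{[r-1]}$. Let $p$ be the supremum of the increasing
sequence $(p_a)$ in $A^{[r]}$. Then $px=x$ for $x\in D^{[r-1]}$ and, by
weak$^*$ continuity, for $x\in D^{[r]}$. Hence $p=1$ on $L_r$. On the
other hand, if $s\notin\overline{G_r}$, there is a continuous
$f:K_r\longrightarrow[0,1]$ with $f(s)=0$ and $f=1$ on $G_r$. Then
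$p_a\leq f$ for all $a$, so $p(s)=0$.

\medskip
\noindent\emph{Claim~$2$}. Let $0\leq j\leq r$ and let
$k_0\leq\dots\leq k_{r-j}$ belong to $\N$. There is $s\in K_j$ such
that
\begin{enumerate}
\item[(i)] for every $a\in\N$, $(\sigma_l\tau_a)(s)$ equals
$\tau_a(k_l)$ if $l\leq r-j$, and equals $1$ if $l>r-j$;
\item[(ii)] for $1\leq i\leq j$, $(\sigma_l\omega_i)(s)$ equals $0$ if
$l\leq r-i$, and equals $1$ if $l>r-i$.
\end{enumerate}

\noindent\emph{Proof of claim~$2$}. For $j=0$, take
$s=((k_0,\dots,k_r),0)$. Suppose that the claim holds for some $j<r$,
and let $k_0\leq\dots\leq k_{r-j-1}$ be given. For each integer
$k\geq k_{r-j-1}$, let $s_k\in K_j$ be a point corresponding to
$(k_0,\dots,k_{r-j-1},k)$. Let $s\in K_j$ be a cluster point of $(s_k)$
as $k\to\infty$. By continuity, $s$ satisfies (i) with $j+1$ in place
of $j$, and it satisfies (ii) for $i\leq j$. Regard $s$ as a point of
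$K_{j+1}$. Since it is a weak$^*$ continuous character of $A^{[j+1]}$,
$$
(\sigma_l\omega_{j+1})(s)=\lim_{a\to\infty}(\sigma_l\tau_a)(s),
$$
and this is (ii) for $i=j+1$.

\medskip
(d). Consider the idempotent
$$
\pi=\prod_{l=1}^r\Delta_l\,\omega_{r+1-l}\in A^{[r]} .
$$
Claim~$2$, with $j=r$ and $k_0=a+1$, gives a point at which $\pi=1$
and $p_a=0$. So $(1-p_a)\pi\neq0$ for every $a$. Moreover, for
$H=\frac1r\sum_{i=1}^r\omega_i$ we have $\beta(H)\in D^{[r]}$ and
$\beta(H)\geq\pi/r$. It is therefore enough to show that the compact
set $\{\pi=1\}$ is not contained in $G_r$.

Suppose that it is. By compactness, Lemma~\ref{lem:closures}(c) and
convexity, there are $u\in U_+^{[r]}$ and $\delta>0$ with
$u\geq\delta\pi$. Let $Q$ be the positive operator on $A$ given by
$$
(Qx)(k,t)=\int_0^1x(k,t')\,dt' .
$$
It is the identity on the subalgebra $C(S)$ of the functions which do
not depend on $t$. Hence it is the identity on the subalgebra
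$C(S)^{[r]}$ of $A^{[r]}$, and $(1-p_a)\pi$ belongs to this subalgebra.
By the definition of $q$, the operator
$x\longmapsto Q\bigl((1-p_a)x\bigr)$ maps $U$ into $\frac1aB_A$, so it
maps $U^{[r]}$ into $\frac1aB_{A^{[r]}}$. Therefore
$$
\delta(1-p_a)\pi=Q\bigl(\delta(1-p_a)\pi\bigr)
\leq Q\bigl((1-p_a)u\bigr)\leq\frac1a .
$$
As $(1-p_a)\pi$ is a nonzero idempotent, we get $\delta\leq1/a$ for
every $a$, a contradiction.
\end{proof}

\section{The spaces $X(r,\theta,\Theta)$ and their duals}
\label{sec:spaces}

We keep the notation of section~\ref{sec:sets}. Fix an integer
$d\geq2$, a number $\theta>0$ and an invertible operator $\Theta$ on
$\K^d$, and put
$$
E=\Theta\bigl(\K^2\times\{0\}\bigr)\subseteq\K^d .
$$
Let $N_0$ be the Minkowski functional on $A_0$ of the convex, balanced
and absorbing set
$$
\theta^{-1}D+\{u\in A_0:q(u)\leq1\}.
$$
Then $N_0\leq q$ on $A_0$ and $N_0\leq\theta$ on $D$. We define a
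seminorm on $A_0^d$ by
$$
N(f)=\max\{N_0(f_1),N_0(f_2),q(f_3),\dots,q(f_d)\}.
$$
Let $M$ be the set of linear functionals $\phi$ on $A_0^d$ with
$|\phi|\leq N$. It is compact for pointwise convergence, and
$N(f)=\max_{\phi\in M}|\phi(f)|$ by the Hahn--Banach theorem. Put
$\widetilde A=C(M\times[0,1])$.

\begin{definition}
The space $X=X(r,\theta,\Theta)$ is the closure in
$A^d\oplus_\infty\widetilde A$ of
$$
X_0=\Bigl\{(\Theta f,g)\,:\,f\in A_0^d,\ g\in\widetilde A,\
\int_0^1g(\phi,t)\,dt=\phi(f)\text{ for all }\phi\in M\Bigr\},
$$
where $\Theta$ acts pointwise.
\end{definition}

If $(\Theta f,g)\in X_0$, then $N(f)\leq\|g\|$. Conversely, for every
$f\in A_0^d$ the function $g(\phi,t)=\phi(f)$ satisfies
$(\Theta f,g)\in X_0$ and $\|g\|=N(f)$. The seminorm $N$ does not
depend on $\Theta$, so
\begin{equation}\label{eq:twist}
X(r,\theta,\Theta)=(\Theta\oplus\Id)\,X(r,\theta,\Id).
\end{equation}

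Write $\widetilde A^{[j]}=C(M_j)$. Then $X^{[j]}$ is a subspace of
$C(\Omega_j)$, where $\Omega_j$ is the disjoint union of
$K_j\times\{1,\dots,d\}$ and $M_j$. For $s\in K_j$, we put
$P_s=\{s\}\times\{1,\dots,d\}$ and identify $\ell_\infty(P_s)$ with
$\K^d$. The next lemma describes $X^{[j]}$ at each point of $\Omega_j$.

\begin{lemma}\label{lem:points}
Let $j\geq1$, let $Y=X^{[j]}\subseteq C(\Omega_j)$ and let $s\in K_j$.
\begin{enumerate}
\item[(a)] Every point of $M_j$ is free.
\item[(b)] If $s\in G_j$, then every point of $P_s$ is free.
\item[(c)] If $s\notin G_j\cup L_j$, then $y|_{P_s}=0$ for every
$y\in Y$.
\item[(d)] If $s\in L_j$, then $P_s$ carries $E$ with error
$2r\theta\|\Theta^{-1}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $Y^{**}=X^{[j+1]}$. In each part we prove an inclusion
between bounded convex sets at level $0$, and carry it to a higher
level by \eqref{eq:rules}.

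(a). Let $\varphi:[0,1]\longrightarrow[0,1]$ be continuous with
$\int_0^1\varphi\leq\eps$. We view it as the element
$(\phi,t)\longmapsto\varphi(t)$ of $\widetilde A$. For
$b\in B_{\widetilde A}$, the function
$b'(\phi,t)=\int_0^1\varphi(t')b(\phi,t')\,dt'$ has norm at most
$\eps$, and $(0,\varphi b-b')\in X_0$. Hence
$$
\{0\}\times\varphi B_{\widetilde A}
\subset2B_X+\bigl(\{0\}\times\eps B_{\widetilde A}\bigr),
$$
and the corresponding inclusion holds at level $j+1$.

Let $w\in M_j$, and let $t_w\in[0,1]$ be the value at $w$ of the
function $(\phi,t)\longmapsto t$. Choose $\varphi$ with
$\varphi(t_w)=1$. Then $\varphi\one_w=\one_w$, so $(0,\one_w)$ is
within distance $\eps$ of $X^{[j+1]}$. Since $\eps$ is arbitrary, $w$
is free.

(b). Let $\xi\in\K^d$ and $h\in U_\eps$. Then
$N(h\,\Theta^{-1}\xi)\leq\delta$, where
$\delta=\eps\|\Theta^{-1}\xi\|$. Thus
$$
\{(h\xi,0):h\in U_\eps\}\subset
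(\|\xi\|+\delta)B_X+\bigl(\{0\}\times\delta B_{\widetilde A}\bigr).
$$
Pass to level $j+1$ and take $h=c\one_s$, with $c$ given by
Proposition~\ref{prop:G}. We find that $(c\one_s\xi,0)$ is within
distance $\delta$ of $X^{[j+1]}$. As $c$ does not depend on $\eps$, it
follows that $(\one_s\xi,0)\in X^{[j+1]}$.

(c). Let $(\Theta f,g)\in X_0$ have norm less than one. Then $N(f)<1$,
so
$$
f=\theta^{-1}(x_1,x_2,0,\dots,0)+(u_1,\dots,u_d)
$$
with $x_1,x_2\in D$, $u_i\in A_0$ and $q(u_i)\leq1$. Also
$\|u_i\|\leq\|\Theta^{-1}\|+\theta^{-1}$. So the operator
$(F,g)\longmapsto\Theta^{-1}F$ maps the open unit ball of $X_0$ into
$$
\theta^{-1}\bigl(D\times D\times\{0\}\bigr)+c'\,U^d,
\qquad c'=1+\|\Theta^{-1}\|+\theta^{-1}.
$$
At level $j$ this says that every $y\in B_Y$ admits
$x_1,x_2\in D^{[j]}$ and $u_1,\dots,u_d\in U^{[j]}$ with
$$
\Theta^{-1}(y|_{P_s})=\theta^{-1}\bigl(x_1(s),x_2(s),0,\dots,0\bigr)
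+c'\bigl(u_1(s),\dots,u_d(s)\bigr).
$$
If $s\notin G_j$, the last term vanishes, so $y|_{P_s}\in E$. If also
$s\notin L_j$, then $y|_{P_s}=0$.

(d). We have just seen that $y|_{P_s}\in E$ for every $y\in Y$. If
$\xi\in E$ and $h\in D$, then
$N(h\,\Theta^{-1}\xi)\leq\theta\|\Theta^{-1}\xi\|$. We argue as in (b),
with $D$ in place of $U_\eps$, and take $h=\frac1r\one_s$, which is
allowed by Proposition~\ref{prop:L}(a). This gives
$g_\xi\in\widetilde A^{[j+1]}$ such that
$$
(\one_s\xi,g_\xi)\in X^{[j+1]}\qquad\text{and}\qquad
\|g_\xi\|\leq r\theta\|\Theta^{-1}\|\,\|\xi\|.
$$
Define $R\xi=(\one_s\xi,g_\xi)$ on the two vectors of an Auerbach basis
of $E$, and extend $R$ linearly.
\end{proof}

We can now estimate the numerical index of every dual of $X$.

\begin{theorem}\label{thm:construction}
Let $X=X(r,\theta,\Theta)$ and suppose that
$2r\theta\|\Theta^{-1}\|\leq\eta\leq1/2$. Then
\begin{enumerate}
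\item[(a)] $n(X^{(i)})=1$ for $i\leq2r$.
\item[(b)] $n(E)-9\sqrt\eta\leq n(X^{(i)})\leq n(E)+3\eta$ for $i>2r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j\geq1$, $Y=X^{[j]}$ and $0<\eps<1$, and let $T\in L(Y)$ have norm
one. Choose $y\in B_Y$ such that the open set
$$
O=\{w\in\Omega_j\,:\,|(Ty)(w)|>1-\eps\}
$$
is nonempty. If $O$ contains a free point, then $v(T)\geq1-\eps$ by
Lemma~\ref{lem:lower}. If it does not, Lemma~\ref{lem:points} shows
that $O$ meets $P_s$ for some $s\in L_j$.

(a). Take $j=r$. If $O$ meets $P_s$ with $s\in L_r$, then it also
meets $P_{s'}$ for some $s'\in G_r$, by Proposition~\ref{prop:L}(c).
So $O$ always contains a free point. Hence $n(X^{(2r)})=1$, and (a)
follows from \eqref{eq:chain}.

(b). For arbitrary $j$, if $O$ meets $P_s$ with $s\in L_j$, then
Lemmas~\ref{lem:points}(d) and \ref{lem:lower} give
$v(T)\geq n(E)(1-\eps)-9\sqrt\eta$. So
$n(X^{(2j)})\geq n(E)-9\sqrt\eta$ for all $j$, and \eqref{eq:chain}
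extends this bound to the odd duals.

For the upper bound, take $s\in L_r$, which exists by
Proposition~\ref{prop:L}(d). By Lemmas~\ref{lem:points}(d) and
\ref{lem:upper}, we have $n(X^{(2r+1)})\leq n(E)+3\eta$. We use
\eqref{eq:chain} once more to finish.
\end{proof}

\section{The main examples}\label{sec:examples}

To reach exact values, we let $\Theta$ move along a path.

\begin{theorem}\label{thm:main}
Let $m\geq0$, $\kappa<\nu\leq1$ and $\eps>0$. There is a Banach space
$Z$ over $\K$ such that
$$
n(Z)=\dots=n(Z^{(m)})=1,\qquad n(Z^{(m+1)})=\nu,
$$
and $n(Z^{(i)})\geq\nu-\eps$ for every $i$.
\end{theorem}

\begin{proof}
For $\nu=1$ take $Z=\K$. Let $\nu<1$ and fix $r\geq1$ with $2r\geq m$.
There is a two-dimensional space with numerical index $\kappa$, and it
embeds almost isometrically into the spaces $\K^d$. By
Corollary~\ref{cor:continuity}, some $\K^d$ therefore has a
two-dimensional subspace $E_1$ with $n(E_1)<\nu$.

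Choose an invertible $\Theta_1$ with
$\Theta_1(\K^2\times\{0\})=E_1$. In the real case we change the sign of
a column, if necessary, to make its determinant positive. There is then
a continuous path $(\Theta_t)_{0\leq t\leq1}$ of invertible operators
from $\Theta_0=\Id$ to $\Theta_1$. Put
$E_t=\Theta_t(\K^2\times\{0\})$. The space $E_0$ is $\ell_\infty^2$, so
$n(E_0)=1$. Choose $0<\eta\leq1/2$ such that
$$
n(E_1)+3\eta<\nu<1-9\sqrt\eta\qquad\text{and}\qquad
3\eta+9\sqrt\eta\leq\eps,
$$
and then $\theta>0$ with $2r\theta\|\Theta_t^{-1}\|\leq\eta$ for all
$t$.

Let $X_t=X(r,\theta,\Theta_t)$. By \eqref{eq:twist}, the operator
$\Theta_{t'}\Theta_t^{-1}\oplus\Id$ maps $X_t$ onto $X_{t'}$. Its norm
and the norm of its inverse are at most $1+o(1)$ as $t'\to t$, and the
same holds for all their adjoints. By Corollary~\ref{cor:continuity},
the function $t\longmapsto n\bigl(X_t^{(2r+1)}\bigr)$ is continuous. By
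Theorem~\ref{thm:construction}(b), it is greater than $\nu$ at $t=0$
and smaller than $\nu$ at $t=1$. Fix $t$ at which it equals $\nu$.

Theorem~\ref{thm:construction} gives $n(X_t^{(i)})=1$ for $i\leq2r$,
and also $n(E_t)\geq\nu-3\eta$. Hence
$n(X_t^{(i)})\geq\nu-3\eta-9\sqrt\eta\geq\nu-\eps$ for every $i$. The
space $Z=X_t^{(2r-m)}$ has the required properties.
\end{proof}

In the first three steps of \eqref{eq:chain}, the whole interval
$[\kappa,1]$ can be crossed at once.

\begin{example}\label{ex:extreme}
{\slshape There is a Banach space $Z$ with $n(Z^{**})=1$ and
$n(Z^{(3)})=\kappa$. Hence $Y=Z^*$ satisfies $n(Y^*)=1$ and
$n(Y^{**})=\kappa$.\ } Indeed, Theorem~\ref{thm:main} provides spaces
$Z_i$ with $n(Z_i^{**})=1$ and $n(Z_i^{(3)})\longrightarrow\kappa$. Let
$Z$ be their $c_0$-sum. Then $Z^{**}$ is the $\ell_\infty$-sum of the
spaces $Z_i^{**}$, and each $Z_i^{(3)}$ is an $L$-summand of $Z^{(3)}$.
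Both equalities follow from \eqref{eq:sums}.
\end{example}

\begin{corollary}\label{cor:finite}
Let $1\geq\nu_0>\nu_1>\dots>\nu_m>\kappa$. There is a Banach space $Z$
with $n(Z^{(j)})=\nu_j$ for $0\leq j\leq m$.
\end{corollary}

\begin{proof}
Let $Z_0$ be two-dimensional with $n(Z_0)=\nu_0$, and put
$\nu_{m+1}=\kappa$. For $1\leq i\leq m$, Theorem~\ref{thm:main} gives a
space $Z_i$ such that $n(Z_i^{(j)})$ equals $1$ for $j<i$, equals
$\nu_i$ for $j=i$, and is at least $\nu_{i+1}$ for $j>i$. Take
$Z=Z_0\oplus_\infty\dots\oplus_\infty Z_m$ and use \eqref{eq:sums}.
\end{proof}

For infinite sequences we need sums which commute with duality. The
first inequality in the next lemma is known for more general sums
\cite{MMPR}. For the second one we adapt an idea used by Mart\'{\i}n,
Mer\'{\i} and Popov \cite{MMP} to prove that real $L_p$-spaces have
positive numerical index when $p\neq2$.

\begin{lemma}\label{lem:lp}
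Let $p=3$ or $p=3/2$, let $Z$ be the $\ell_p$-sum of a sequence $(Z_i)$
of nonzero real Banach spaces, and let $\nu=\inf_in(Z_i)$. Then
$\nu\geq n(Z)\geq\nu/27$.
\end{lemma}

\begin{proof}
If $\|z\|=\|z^*\|=z^*(z)=1$ in $Z$, then
$z_i^*(z_i)=\|z_i^*\|\|z_i\|\leq1$ for each $i$. So extending an
operator on $Z_i$ by zero does not increase its numerical radius. This
gives $n(Z)\leq\nu$.

Suppose now that $\nu>0$, and let $T\in L(Z)$. For a set $I$ of
indices, denote by $P_I$ the corresponding projection and by $I^c$ the
complement. We first show that
\begin{equation}\label{eq:offdiagonal}
\|P_ITP_{I^c}\|\leq\tfrac{13}{2}\,v(T).
\end{equation}
The isometry $J=P_I-P_{I^c}$ satisfies $v(JTJ)=v(T)$. Hence
$$
T'=P_ITP_{I^c}+P_{I^c}TP_I=\tfrac12(T-JTJ)
$$
has $v(T')\leq v(T)$. Take unit vectors $x\in P_IZ$ and
$y\in P_{I^c}Z$, and norm-one functionals $x^*$ and $y^*$, supported on
$I$ and $I^c$, with $x^*(x)=y^*(y)=1$. Put $b=x^*(Ty)$ and
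$c=y^*(Tx)$. For $t>0$, the functional $x^*+t^{p-1}y^*$ attains its
norm in the direction of $x+ty$, so
$$
|tb+t^{p-1}c|\leq(1+t^p)\,v(T).
$$
With $t=1$ we get $|b+c|\leq2v(T)$. With $t=1/2$ if $p=3$, or $t=4$ if
$p=3/2$, we get $|2b+c|\leq\frac92v(T)$. Hence
$|b|\leq\frac{13}2v(T)$. Choosing $x$ in the direction of $P_ITy$
proves \eqref{eq:offdiagonal}.

Let $F$ be a finite set of indices. Averaging over all the subsets $I$
of $F$, we have
$$
P_FTP_F=\sum_{i\in F}P_{\{i\}}TP_{\{i\}}
+\frac4{2^{|F|}}\sum_{I\subseteq F}P_ITP_{F\setminus I}.
$$
Each $P_{\{i\}}TP_{\{i\}}$, viewed as an operator on $Z_i$, has
numerical radius at most $v(T)$. So the first sum has norm at most
$v(T)/\nu$. The second term has norm at most $26\,v(T)$ by
\eqref{eq:offdiagonal}. Taking the supremum over $F$, we obtain
$\|T\|\leq27\,v(T)/\nu$.
\end{proof}

\begin{theorem}\label{thm:infinite}
There is a real Banach space $Z$ such that
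$$
n(Z)>n(Z^*)>n(Z^{**})>n(Z^{(3)})>\cdots .
$$
Moreover, for every $m\geq0$ there is a real Banach space $W$ with
$n(W^{(m)})\geq1/27$ and $n(W^{(m+1)})=0$.
\end{theorem}

\begin{proof}
Put $\nu_i=30^{-i}$ and $Z_0=\R$. For $i\geq1$, use
Theorem~\ref{thm:main} to find a real space $Z_i$ such that
$n(Z_i^{(j)})$ equals $1$ for $j<i$, equals $\nu_i$ for $j=i$, and is
at least $\nu_{i+1}$ for $j>i$. Then $\inf_in(Z_i^{(j)})=\nu_j$ for
every $j$. Let $Z$ be the $\ell_3$-sum of the spaces $Z_i$. Its $j$-th
dual is the $\ell_3$- or the $\ell_{3/2}$-sum of the spaces
$Z_i^{(j)}$. By Lemma~\ref{lem:lp},
$$
n(Z^{(j+1)})\leq\nu_{j+1}<\nu_j/27\leq n(Z^{(j)})\qquad(j\geq0).
$$
For the second assertion, let $W$ be the $\ell_3$-sum of real spaces
$W_i$ with $n(W_i^{(m)})=1$ and $n(W_i^{(m+1)})=1/i$, and apply the
same lemma.
\end{proof}

\begin{remark}
A space has the \emph{alternative Daugavet property} if $v(T)=\|T\|$
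for every rank-one operator $T$ on it. This equality then holds for all
weakly compact operators \cite{MO}. The operator in the proof of
Lemma~\ref{lem:upper} has finite rank. So, when
$n(E)+3\eta<1$ in Theorem~\ref{thm:construction}, the space
$X^{(2r+1)}$ fails this property, although $X^{(2r)}$ has it. Taking
duals of $X$, we see that the alternative Daugavet property can also be
lost for the first time in any prescribed dual.
\end{remark}

Some questions remain. We do not know whether the value $\nu=\kappa$
can be attained in Theorem~\ref{thm:main} when $m\geq3$, or whether
there is a complex space for which the whole sequence \eqref{eq:chain}
is strictly decreasing. Both answers would be positive if every
non-increasing sequence in $[\kappa,1]$ were the sequence of numerical
indices of the successive duals of some Banach space. We do not know
whether this is the case.

\begin{thebibliography}{99}

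\bibitem{BD} F.~F.~Bonsall and J.~Duncan, \emph{Numerical ranges of
operators on normed spaces and of elements of normed algebras}, London
Math. Soc. Lecture Note Ser. 2, Cambridge University Press, 1971.

\bibitem{BKMW} K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and D.~Werner,
Numerical index of Banach spaces and duality, \emph{Math. Proc.
Cambridge Philos. Soc.} \textbf{142} (2007), 93--102.

\bibitem{DDLS} H.~G.~Dales, F.~K.~Dashiell, Jr., A.~T.-M.~Lau and
D.~Strauss, \emph{Banach spaces of continuous functions as dual
spaces}, CMS Books in Mathematics, Springer, 2016.

\bibitem{DMPW} J.~Duncan, C.~M.~McGregor, J.~D.~Pryce and A.~J.~White,
The numerical index of a normed space, \emph{J. London Math. Soc.} (2)
\textbf{2} (1970), 481--488.

\bibitem{FMP} C.~Finet, M.~Mart\'{\i}n and R.~Pay\'{a}, Numerical index
and renorming, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003),
871--877.

\bibitem{James} R.~C.~James, Bases and reflexivity of Banach spaces,
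\emph{Ann. of Math.} (2) \textbf{52} (1950), 518--527.

\bibitem{KMMS} V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and V.~Shepelska,
Lushness, numerical index one and duality, \emph{J. Math. Anal. Appl.}
\textbf{357} (2009), 15--24.

\bibitem{KMP} V.~Kadets, M.~Mart\'{\i}n and R.~Pay\'{a}, Recent progress
and open questions on the numerical index of Banach spaces,
\emph{Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.}
\textbf{100} (2006), 155--182.

\bibitem{KMM} P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i}, Isometries
on extremely non-complex Banach spaces, \emph{J. Inst. Math. Jussieu}
\textbf{10} (2011), 325--348.

\bibitem{Mar08} M.~Mart\'{\i}n, The group of isometries of a Banach
space and duality, \emph{J. Funct. Anal.} \textbf{255} (2008),
2966--2976.

\bibitem{Mar09} M.~Mart\'{\i}n, Positive and negative results on the
numerical index of Banach spaces and duality, \emph{Proc. Amer. Math.
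Soc.} \textbf{137} (2009), 3067--3075.

\bibitem{MMP} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, On the
numerical index of real $L_p(\mu)$-spaces, \emph{Israel J. Math.}
\textbf{184} (2011), 183--192.

\bibitem{MMPR} M.~Mart\'{\i}n, J.~Mer\'{\i}, M.~Popov and
B.~Randrianantoanina, Numerical index of absolute sums of Banach
spaces, \emph{J. Math. Anal. Appl.} \textbf{375} (2011), 207--222.

\bibitem{MO} M.~Mart\'{\i}n and T.~Oikhberg, An alternative Daugavet
property, \emph{J. Math. Anal. Appl.} \textbf{294} (2004), 158--180.

\bibitem{MP} M.~Mart\'{\i}n and R.~Pay\'{a}, Numerical index of
vector-valued function spaces, \emph{Studia Math.} \textbf{142} (2000),
269--280.

\end{thebibliography}

\end{document}
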